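\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Bit}{\{0,1\}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\KT}{KT}
\DeclareMathOperator{\poly}{poly}
\newcommand{\MKTP}{\mathrm{MKTP}}
\newcommand{\MCSP}{\mathrm{MCSP}}
\newcommand{\GI}{\mathrm{GI}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\SZK}{\mathsf{SZK}}

\title{A Short Zero-Error Reduction from Graph Isomorphism\\
and Related Problems to MKTP}
\author{Claude}
\date{Autonomous unpublished manuscript}

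\begin{document}
\maketitle

\begin{abstract}
Allender, Grochow, van Melkebeek, Moore, and Morgan proved that Graph
Isomorphism reduces with zero-sided error to $\MKTP$, the problem of
computing the Kolmogorov measure $\KT$. They extended this to a large
class of isomorphism problems. We give a simpler proof of both results.
The original reduction must estimate the size of an automorphism group,
with error on one side only, in order to set its threshold. We instead
append a random automorphism to every sample. In the isomorphic case the
samples then lie in a single orbit whose size is known in advance, and one
doubling argument compresses any orbit. The proof for graphs uses only
counting and the Orbit--Stabilizer Theorem. The general proof also uses
the Goldreich--Levin theorem, in place of the construction of
pseudorandom generators from one-way functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

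The Minimum Circuit Size Problem ($\MCSP$) asks whether a truth table has
a circuit of a given size. Its relative $\MKTP$ asks whether a string has a
short program that quickly produces any requested bit. Both lie in $\NP$,
and much of the evidence for their hardness comes from reductions from
other candidates for $\NP$-intermediate status.

Allender et al.~\cite{ABK} showed that an oracle for either problem inverts
every efficiently computable function on average. Allender and
Das~\cite{AD} deduced that Graph Isomorphism ($\GI$) is in $\RP^\MKTP$.
An inverter finds isomorphisms, but its failure does not certify that none
exists. Allender, Grochow, van Melkebeek, Moore, and Morgan~\cite{AGMMM}
supplied such a certificate. They proved that $\GI\in\ZPP^\MKTP$, and
likewise for every isomorphism problem that meets a list of efficiency
conditions.

\paragraph{Contributions.}
We reprove the three theorems of~\cite{AGMMM} with no added hypotheses.
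Section~\ref{sec:GI} contains the whole proof for graphs. Two observations
shorten the argument.
\begin{enumerate}
\item \emph{The number of automorphisms need not be estimated.}
  In~\cite{AGMMM} the threshold depends on $|\Aut(G)|$. That number is
  bounded from below by finding generators and computing or estimating the
  order of the group they generate. Our threshold depends only on the
  number of vertices, so these steps disappear.
\item \emph{One elementary lemma does all the compression.}
  It applies to any transitive action. It takes over the roles of the
  Lehmer code, the indexing of cosets, the hashing-based encoding, and the
  near-uniform sampling of subgroups.
\end{enumerate}

\paragraph{Main Idea.}
Given $n$-vertex graphs $G_0,G_1$, the reduction of~\cite{AGMMM}
concatenates many samples $\pi(G_r)$, for a random bit $r$ and a random
permutation $\pi$. It then asks whether the result is compressible. For
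isomorphic graphs a sample carries $\log n!-\log|\Aut(G_0)|$ bits of
information, a quantity that the reduction does not know.

We add the missing $\log|\Aut(G_0)|$ bits to the sample. Say that $G_0$ has
at least as many automorphisms as $G_1$; the algorithm tries both options.
A sample is now a pair
\[
  (\pi(G_r),\alpha),
\]
where $\alpha$ is an independent random automorphism of $G_0$. If the graphs
are isomorphic, there are exactly $n!$ such pairs, and they form one orbit
of $S_n\times\Aut(G_0)$. If they are not, no pair has probability above
$1/(2\,n!)$. So $\log n!+\frac12$ bits per sample is always the right
threshold. Producing $\alpha$ takes only a bounded-error algorithm, because
automorphisms can be checked.

To compress an orbit of size $N$, start with one point and repeatedly add a
translate of the set built so far. A well-chosen translate squares the
uncovered fraction. After about $\log N+\log\log N$ steps the orbit is
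covered, and a point is specified by one bit per step.

\paragraph{General Framework.}
The same test works for any group $H$, with $\log|H|$ in place of
$\log n!$. Only the way of finding isomorphisms changes. Here \cite{AGMMM}
uses the inverter of~\cite{ABK}, which rests on the generator of H{\aa}stad,
Impagliazzo, Levin, and Luby~\cite{HILL}. The functions that we must invert
are nearly regular, and Section~\ref{sec:invert} inverts them directly from
the Goldreich--Levin theorem.

\paragraph{Relationship with Earlier Work.}
The closest work is \cite{AGMMM}, which builds on \cite{AGM} and whose
techniques were later applied to the Hidden Subgroup Problem~\cite{SSV}.
We know of no simpler published proof. From \cite{AGMMM} we keep the mixture
$\pi(G_r)$, the grouping of samples into blocks, the bounded-error test
(its Remark~1), and the way of turning an inverter into an automorphism
sampler (its Lemma~5).%
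\footnote{Numbers refer to the October 2017 arXiv version.}
We prove each of these facts where we need it. That paper notes that its
coset indexing and its use of Babai's subgroup sampler can be avoided. The
resulting variant still uses the hashing-based encoding, the entropy
estimator, the Erd\H{o}s--R\'enyi theorem on random subproducts, and
\cite{HILL}.

Attaching an automorphism to a graph in order to obtain a set of known size
is a familiar device from public-coin protocols for
nonisomorphism~\cite{GS,Sch}. There the automorphism belongs to the permuted
graph. We take it from a fixed graph, which makes the set an orbit. The
doubling argument is that of Babai and Erd\H{o}s~\cite{BE} for short
products in groups. Section~\ref{sec:invert} follows the standard analysis
of hard-core bits~\cite{Yao,GL,HILL}. Our contribution is the way these
ideas are combined to replace the estimators and encodings of~\cite{AGMMM}.

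\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. We call an algorithm \emph{efficient} if it is
randomized, has an oracle for $\MKTP$, and runs in expected polynomial time
on every input. Circuits never have oracle gates.

\subsection{KT Complexity}

Fix a universal machine $U$ as in~\cite{ABK}. The complexity $\KT(y)$ is the
least $|d|+T$ such that $U$, with random access to $d$, decides within $T$
steps whether $y_i=b$, for every $i\le|y|+1$ and $b\in\{0,1,*\}$. Here
$y_{|y|+1}=*$. The language $\MKTP$ is $\{(y,\theta):\KT(y)\le\theta\}$, so
the oracle lets us compute $\KT$ exactly.

For upper bounds we use universality. If a fixed machine with random access
to $d$ computes $|y|$ and any requested bit of $y$ in time $T$, then
$\KT(y)\le|d|+\poly(T)$. For lower bounds we count.

\begin{proposition}\label{prop:count}
Let $y$ be the concatenation of $t$ independent samples from a distribution
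on $\Bit^p$ in which no string has probability above $2^{-s}$. For every
$\gamma>0$,
\[
  \Pr[\KT(y)\le t(s-\gamma)]\le 2^{1-\gamma t}.
\]
\end{proposition}
\begin{proof}
Fewer than $2^{t(s-\gamma)+1}$ strings have such a description, and each has
probability at most $2^{-ts}$.
\end{proof}

\subsection{Group Actions}

Let a finite group $H$ act on a set $\Omega$. We write
$\omega_0\equiv\omega_1$ if $\omega_0$ and $\omega_1$ share an orbit, and
$\Aut(\omega)$ for the stabilizer of $\omega$. The elements of $H$ that send
$\omega$ to a given point of its orbit form a coset of $\Aut(\omega)$. Hence
the orbit has size $|H|/|\Aut(\omega)|$ (the Orbit--Stabilizer Theorem), and
$h(\omega)$ is uniform on the orbit when $h$ is uniform in $H$.

\begin{definition}
An action of a finite group $\Gamma$ on a set $X\subseteq\Bit^p$ has
\emph{cost at most $m$} if $p\le m$ and every $x\in X$ has one or more
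\emph{names} of length at most $m$ such that the following holds. For each
$g\in\Gamma$, some circuit of size at most $m$ maps any name of any $x$ to a
name of $g(x)$. A further circuit of that size maps any name of any $x$ to
$x$ itself.
\end{definition}

Names matter only in Section~\ref{sec:iso}. Until then each string is its
own name.

\section{Graph Isomorphism}\label{sec:GI}

\begin{theorem}[{\cite[Theorem 1]{AGMMM}}]\label{thm:GI}
$\GI\in\ZPP^\MKTP$.
\end{theorem}

We first compress orbits, then sample automorphisms, and finally combine the
two into a test that never rejects isomorphic graphs.

\subsection{Compressing Orbits}

\begin{lemma}[Orbit Lemma]\label{lem:orbit}
There is a constant $c\ge1$ such that the following holds for all
sufficiently large $m$ and for $t=m^c$. If $\Gamma$ acts transitively on $X$
with cost at most $m$, then for all $x_1,\dots,x_t\in X$,
\[
  \KT(x_1\cdots x_t)\le t\left(\log|X|+\tfrac18\right).
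\]
\end{lemma}

\begin{proof}
The group $\Gamma^m$ acts transitively on $Y=X^m$, coordinate by coordinate.
Put $N=|Y|\le2^{m^2}$ and $k=\lceil\log N+2\log m\rceil$. Fix $y_0\in Y$. We
claim that there are $g_1,\dots,g_k\in\Gamma^m$ with
\begin{equation}\label{eq:cube}
  Y=\{\,g_k^{e_k}\cdots g_1^{e_1}(y_0)\;:\;e\in\Bit^k\,\}.
\end{equation}

Suppose that $C\subseteq Y$ misses a fraction $q$ of $Y$. For each $y\in Y$
and a uniform $g\in\Gamma^m$, the point $g^{-1}(y)$ is uniform in $Y$. Thus
$C\cup g(C)$ misses a fraction $q^2$ in expectation, and at most $q^2$ for
some $g$. Start from $C=\{y_0\}$ and take $k$ such steps. The fraction still
missed is at most $(1-1/N)^{2^k}\le e^{-m^2}<1/N$, so it is zero. This proves
\eqref{eq:cube}.

Cut $x_1\cdots x_t$ into $t/m$ blocks, each an element of $Y$. The
description lists one vector $e\in\Bit^k$ per block. It also holds the
parameters, names for the coordinates of $y_0$, the circuits for the
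coordinates of $g_1,\dots,g_k$, and the circuit that decodes names. To
produce a bit, read the vector of the relevant block and evaluate
\eqref{eq:cube}. The shared data and the running time are polynomial in $m$
and $\log t$. So for an absolute integer constant $c'$,
\[
  \frac{\KT(x_1\cdots x_t)}{t}
  \le\frac km+\frac{(m\log t)^{c'}}{t}
  \le\log|X|+\frac{2\log m+1}{m}+\frac{(m\log t)^{c'}}{t}.
\]
With $c=c'+1$, the last two terms tend to $0$ as $m$ grows.
\end{proof}

We apply the lemma to two actions. The first is that of $S_n$ on graphs with
vertex set $[n]$ and vertex colors in $\{0,\dots,n\}$. The second is that of
$S_n\times S_n$ on pairs of a graph and a permutation, given by
\begin{equation}\label{eq:pair}
  (\pi,\beta)\colon(G,\alpha)\mapsto(\pi(G),\beta\alpha).
\end{equation}
Graphs are written as adjacency matrices, followed by the list of colors if
any, and permutations as tables. Both actions have polynomial cost, as do
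their restrictions to subgroups and orbits. Fix a sufficiently large
$m=\poly(n)$, at least $n^2$, that bounds these costs, and let $t=m^c$.

\subsection{Finding Isomorphisms and Automorphisms}

\begin{lemma}\label{lem:find}
There are efficient algorithms for the following tasks.
\begin{enumerate}
\item[(a)] Given $G_0,G_1$, output an isomorphism from $G_0$ to $G_1$ or
  fail. If $G_0\equiv G_1$, fail with probability at most $1/2$.
\item[(b)] Given $G$, output a uniformly random element of $\Aut(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a bounded-error test for colored graphs $G_0,G_1$. Let $K_i$
be the $\KT$ complexity of $t$ concatenated random copies $\pi(G_i)$. Let
$K$ be that of $t$ copies $\pi(G_r)$, with a fresh random bit $r$ for each
copy. Accept if $K\le\min(K_0,K_1)+t/2$.

Let $2^s$ be the size of the smaller of the two orbits. We use
Lemma~\ref{lem:orbit} for upper bounds and Proposition~\ref{prop:count} for
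lower bounds. If $G_0\equiv G_1$, then $K\le t(s+\frac18)$, while with high
probability $K_0,K_1>t(s-\frac14)$. Otherwise the orbits are disjoint, so no
value of $\pi(G_r)$ has probability above $2^{-s-1}$. Then
$\min(K_0,K_1)\le t(s+\frac18)$, while with high probability
$K>t(s+\frac34)$. In both cases the test errs with probability at most
$2^{2-t/4}\le1/(2n^2)$.

For (a), give every vertex color $0$. For $v=1,\dots,n$, assign color $v$ to
vertex $v$ of $G_0$. Then use the test to find a vertex of color $0$ in
$G_1$ that can receive color $v$ with the graphs remaining isomorphic. If
$G_0\equiv G_1$ and none of the at most $n^2$ tests errs, the final colors
define an isomorphism. Check the result, and fail if it is not one or if the
search gets stuck.

For (b), pick $\pi\in S_n$ uniformly and repeat (a) on $(G,\pi(G))$ until it
returns some $\rho$. Output $\rho^{-1}\pi$. The search sees $\pi$ only
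through $\pi(G)$. So given $\pi(G)$ and $\rho$, the permutation $\pi$ is
uniform on the coset $\rho\Aut(G)$, and the output is uniform on $\Aut(G)$.
\end{proof}

\subsection{Certifying Nonisomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:GI}]
For $j\in\Bit$, \emph{test $j$} concatenates $t$ independent samples
\[
  (\pi(G_r),\alpha),\qquad
  r\in\Bit,\quad\pi\in S_n,\quad\alpha\in\Aut(G_j),
\]
into a string $y$. Here $r,\pi,\alpha$ are uniform and independent, and
$\alpha$ comes from Lemma~\ref{lem:find}(b). The test \emph{fires} if
\[
  \KT(y)>t\left(\log n!+\tfrac12\right).
\]

\medskip\noindent\emph{Nonisomorphic Case.}
Take $j$ with $|\Aut(G_j)|\ge|\Aut(G_{1-j})|$. A sample determines $r$, so
its probability is
\[
  \frac12\cdot\frac{|\Aut(G_r)|}{n!}\cdot\frac1{|\Aut(G_j)|}
  \le\frac1{2\,n!}.
\]
By Proposition~\ref{prop:count}, test $j$ fires with probability at least
$1-2^{1-t/2}\ge1/2$.

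\medskip\noindent\emph{Isomorphic Case.}
Let $O$ be the common orbit of the two graphs. For either $j$, every sample
lies in $O\times\Aut(G_j)$. This set has $n!$ elements, and
$S_n\times\Aut(G_j)$ acts transitively on it by \eqref{eq:pair}. By
Lemma~\ref{lem:orbit}, $\KT(y)\le t(\log n!+\frac18)$ for every outcome, so
neither test fires.

\medskip
Now run Lemma~\ref{lem:find}(a) and both tests. Answer ``isomorphic'' if an
isomorphism is found, answer ``nonisomorphic'' if a test fires, and
otherwise start over. Every answer is correct, and each round ends with an
answer with probability at least $1/2$.
\end{proof}

\section{Inverting Nearly Regular Functions}\label{sec:invert}

Coloring vertices has no evident counterpart for a general action. To replace
it we invert the map $h\mapsto h(\omega)$, whose fibers all have the same
size. The next lemma is essentially a special case of
\cite[Theorem~45]{ABK}. We prove it directly.

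\begin{lemma}[Inversion Lemma]\label{lem:invert}
Let $f_x\colon\Bit^\ell\to\Bit^p$ be computable in $\ZPP$ given $x$, where
$\ell,p\le\poly(|x|)$ are computable from $x$ in polynomial time. Suppose
that the nonempty fibers of each $f_x$ differ in size by a factor of at
most~$2$. Then an efficient algorithm, given $x$ and $f_x(\sigma)$ for a
uniform $\sigma$, finds a preimage of $f_x(\sigma)$ with probability at least
$1/\poly(|x|)$.
\end{lemma}

We use the following form of the Goldreich--Levin theorem, where
$a\cdot\sigma$ is the inner product modulo~$2$.

\begin{proposition}[\cite{GL}]\label{prop:GL}
There is a randomized algorithm that, given $\ell$, $\varepsilon>0$, and
oracle access to $P\colon\Bit^\ell\to\Bit$, outputs a list of strings in time
$\poly(\ell/\varepsilon)$. Each $\sigma$ with
$\Pr_a[P(a)=a\cdot\sigma]\ge\frac12+\varepsilon$ appears on the list with
probability at least $1/2$.
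\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:invert}]
Write $f=f_x$ and $n=|x|$. Let $k\in[\ell+1]$ be least such that all fibers
have size at most $2^{k-1}$. Then all nonempty fibers have size at least
$2^{k-3}$. The algorithm guesses $k$, losing a factor of $\ell+1$ in its
success probability.

Concatenate $t$ independent triples $(f(\sigma),B,u)$, where $\sigma$ is
uniform, $B$ is a uniform $k\times\ell$ matrix over $\FF_2$, and
$u\in\Bit^k$. \emph{Accept} the result if its $\KT$ complexity is at most
$t(\ell+k\ell+\frac12)$.
\begin{itemize}
\item Suppose that $u=B\sigma$ in each triple. The pairs $(\sigma,B)$ and a
  polynomial-size circuit for $f$ describe the string, so its complexity is
  at most $t(\ell+k\ell)+\poly(n,\log t)$. For a suitable $t=\poly(n)$ we
  always accept.
\item Suppose that each $u$ is uniform. Then no triple has probability above
  $2^{k-1-\ell}\cdot2^{-k\ell}\cdot2^{-k}=2^{-(\ell+k\ell+1)}$. By
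  Proposition~\ref{prop:count} we accept with probability at most $1/2$.
\end{itemize}

The strings $u$ have $tk$ bits in all. Let $p_i$ be the acceptance
probability when the first $i$ of them take their \emph{true} values, those
of $B\sigma$, and the others are uniform. For a uniform $i\in[tk]$, the mean
of $p_i-p_{i-1}$ is at least $\varepsilon=1/(2tk)$. The true value of bit $i$
is $a\cdot\sigma$, where $\sigma$ is the seed of its triple and $a$ is the
corresponding row of $B$. To predict it, form the string with $i-1$ true
bits, and let $\beta$ be the uniform bit in position $i$. Output $\beta$ if
the string is accepted, and $1-\beta$ otherwise. This is correct with
probability $\frac12+p_i-p_{i-1}$.

Fix all random choices except $a$, and call the resulting predictor $P(a)$.
By averaging, with probability at least $\varepsilon$ over those choices,
$P(a)=a\cdot\sigma$ for at least a $\frac12+\frac\varepsilon2$ fraction of
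all $a$. The predictor uses $\sigma$ only through $f(\sigma)$ and the fewer
than $k$ true bits in its triple, and those bits do not depend on $a$.

On input $f(\sigma)$, our algorithm $M$ guesses these bits and makes the
remaining choices itself. It applies Proposition~\ref{prop:GL} to $P$ and
outputs a random entry of the list. Thus
$\Pr[M(f(\sigma))=\sigma]\ge2^{-k}/\poly(n)$. But given $f(\sigma)$, the seed
$\sigma$ is uniform on its fiber and independent of the output of $M$. Hence
\[
  \Pr[M(f(\sigma))=\sigma]
  \le 2^{3-k}\,\Pr[M(f(\sigma))\text{ lies in the fiber of }\sigma].
\]
The two bounds together give the lemma.
\end{proof}

\section{Generic Isomorphism Problem}\label{sec:iso}

We adopt the framework of~\cite{AGMMM}. An instance $x$ of an
\emph{isomorphism problem} $\Iso$ specifies a finite group $H$ acting on a
set $\Omega$, and two elements $\omega_0,\omega_1\in\Omega$. The question is
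whether $\omega_0\equiv\omega_1$. Let $n=|x|$. Elements of $H$ and $\Omega$
are represented by names of length $\poly(n)$, and an element may have many
names (see also Remark~\ref{rem:names}).

A \emph{complete invariant} maps names to strings so that two names have the
same image exactly when they denote the same element. By padding, we may
assume that all images for a given $x$ have the same length. A
\emph{pac overestimator} for a quantity $s$ is an efficient algorithm whose
output is always at least $s-\frac14$, and is at most $s+\frac14$ with
probability at least $1/\poly(n)$.

\begin{theorem}[{\cite[Theorems 2 and 3]{AGMMM}}]\label{thm:iso}
Consider the following conditions on $\Iso$.
\begin{enumerate}
\item For each $\delta>0$, a map $S$ computable in time $\poly(n/\delta)$
  turns a uniform seed $\sigma$ into an element of $H$, each element having
  probability within a factor $1+\delta$ of $1/|H|$. The action is computable
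  in $\ZPP$.
\item $\Omega$ has a complete invariant $\nu$ computable in $\ZPP$.
\item $\log(|H|/|\Aut(\omega)|)$ has a pac overestimator, given $x$ and
  $\omega$.
\item Products and inverses in $H$ are computable in $\ZPP$.
\item $\log|H|$ has a pac overestimator.%
  \footnote{The condition in \cite{AGMMM} has deviation $1/8$ and is printed
  with $|H|$ in place of $\log|H|$. Either reading implies ours. For the
  literal one, round to the nearest integer and take the logarithm.}
\item $H$ has a complete invariant $\zeta$ computable in $\ZPP$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(a)] Conditions 1 and 2 imply $\Iso\in\RP^\MKTP$.
\item[(b)] Conditions 1, 2, and 3 imply $\Iso\in\coRP^\MKTP$.
\item[(c)] Conditions 1, 2, 4, 5, and 6 imply $\Iso\in\ZPP^\MKTP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\delta=1/50$ and $\lambda=1+\delta$, so that $\lambda^3<2^{1/8}$. For
$i\in\Bit$ let $f_i(\sigma)=\nu(S(\sigma)(\omega_i))$, let $O_i$ be the image
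of $f_i$, and let $A_i=\Aut(\omega_i)$. Then $|O_i|=|H|/|A_i|$, and each point
of $O_i$ has probability within a factor $\lambda$ of $1/|O_i|$. So
Lemma~\ref{lem:invert} gives an inverter $M_i$ for $f_i$.

\paragraph{Part (a).}
An \emph{$(i,j)$-trial} draws $\sigma$, computes
$\sigma'=M_j(f_i(\sigma))$, and succeeds if $f_j(\sigma')=f_i(\sigma)$.
Success proves that $\omega_i\equiv\omega_j$. Conversely, if
$\omega_i\equiv\omega_j$, the output distributions of $f_i$ and $f_j$ agree
within a factor $\lambda^2$, so a trial succeeds with probability at least
$1/\poly(n)$. Polynomially many $(0,1)$-trials give (a).

\paragraph{Parts (b) and (c).}
In view of (a), it suffices in both parts to find an efficient test that
never fires if $\omega_0\equiv\omega_1$, and fires with probability at least
$1/\poly(n)$ otherwise. We specify a number $s$, a pac overestimate
$\tilde s$ of it, and a way to draw samples. Each sample uses a fresh bit $r$
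and a fresh seed $\sigma$.
\begin{itemize}
\item For (b), let $s=\min_i\log|O_i|$, and let $\tilde s$ be the smaller of
  the two estimates from condition~3. A sample is $f_r(\sigma)$.
\item For (c), let $s=\log|H|$, and take $\tilde s$ from condition~5. Choose
  $j\in\Bit$ at random, once for the whole test. A sample is
  $(f_r(\sigma),\zeta(\alpha))$, where $\alpha\in A_j$ is drawn independently
  as follows. Repeat $(j,j)$-trials until one succeeds, say with seeds $\tau$
  and $\tau'=M_j(f_j(\tau))$, and put $\alpha=S(\tau')^{-1}S(\tau)$.

  Condition on $f_j(\tau)$ and the coins of $M_j$ in the successful trial.
  Then $S(\tau')$ is fixed, and $S(\tau)$ ranges over the coset $S(\tau')A_j$
  with probabilities that differ by a factor of at most $\lambda^2$. So no
  value of $\alpha$ has probability above $\lambda^2/|A_j|$.
\end{itemize}
The test concatenates $t$ independent samples into $y$, and fires if
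$\KT(y)>t(\tilde s+\frac12)$. The polynomial $t$ is fixed in the isomorphic
case below.

\medskip\noindent\emph{Nonisomorphic Case.}
The sets $O_0$ and $O_1$ are disjoint. In (b), no sample has probability
above $\lambda2^{-s-1}$. In (c), with probability at least $1/2$ we chose $j$
with $|A_j|\ge|A_{1-j}|$, and then no sample has probability above
\[
  \max_r\;\frac12\cdot\frac{\lambda|A_r|}{|H|}\cdot\frac{\lambda^2}{|A_j|}
  \le\lambda^32^{-s-1}.
\]
Both bounds are below $2^{-(s+7/8)}$. By Proposition~\ref{prop:count},
$\KT(y)>t(s+\frac34)$ except with probability $2^{1-t/8}$. Independently,
$\tilde s\le s+\frac14$ with probability at least $1/\poly(n)$. When both
events occur, the test fires.

\medskip\noindent\emph{Isomorphic Case.}
All samples lie in a set of size $2^s$ that carries a transitive action. In
(b) it is $O_0$, under $H$. In (c) it is $O_0\times\zeta(A_j)$, under
$H\times A_j$ as in \eqref{eq:pair}. Use the names of the underlying elements
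of $\Omega$ and $H$, which $\nu$ and $\zeta$ decode. Computations in $\ZPP$
have polynomial-size circuits, so the cost is at most some sufficiently large
$m=\poly(n)$. With $t=m^c$, Lemma~\ref{lem:orbit} gives
$\KT(y)\le t(s+\frac18)\le t(\tilde s+\frac38)$ for every outcome. The test
never fires.
\end{proof}

\begin{remark}\label{rem:names}
The theorem also holds if names in $\Omega$ may grow when the action is
iterated. Only the decoder in Lemma~\ref{lem:orbit} iterates it. In (c) we
can name $\nu(h(\omega_0))$ by any name of $h$, so that the decoder multiplies
in $H$ and acts once.

In (b) we can replace \eqref{eq:cube} by the following version of the hashing
argument of~\cite{AGMMM}. Let $N=|O_0|^m$, and let $F$ be the $m$-fold product
of $f_0$, taken with $\delta=1/m$. Each fiber of $F$ has density at least
$1/(eN)$. A random affine map from $\FF_2^{\lceil\log(2eN)\rceil}$ to the
seeds of $F$ has pairwise independent uniform values. By Chebyshev's
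inequality it misses a given fiber with probability at most $1/2$. Hence some
$\lfloor\log N\rfloor+1$ such maps together meet all $N$ fibers. A block is
then specified by the index of a map and an argument, which take
$\log N+O(\log m)$ bits. The rest of the proof is unchanged.
\end{remark}

\section{Instantiations of the Isomorphism Problem}

Part (c) recovers the three applications in~\cite{AGMMM}. The conditions are
verified in the same way as there.

\begin{corollary}
Linear Code Equivalence, Permutation Group Conjugacy, and Matrix Subspace
Conjugacy are in $\ZPP^\MKTP$.
\end{corollary}

\begin{proof}
The actions are, in order: $S_n$ on subspaces of $\FF_q^n$ by permuting
coordinates, $S_n$ on its subgroups by conjugation, and $\GL_n(\FF_q)$ on
subspaces of $\FF_q^{n\times n}$ by conjugation. Subspaces are given by bases
and subgroups by generators. The groups have unique names, polynomial-time
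operations and actions, and the known orders $n!$ and
$\prod_{i=0}^{n-1}(q^n-q^i)$. Truncated rejection sampling gives the
samplers. Only condition~2 remains.

For a subspace, take the reduced row echelon form of a basis. For a subgroup
$\Gamma\le S_n$, list for each $(i,j)$ the lexicographically least element of
$\Gamma$ that fixes $1,\dots,i-1$ and maps $i$ to $j$, if there is one. The
list depends only on $\Gamma$. It generates $\Gamma$, since it contains a
transversal for each step of the stabilizer chain. It can be computed
greedily, because the Schreier--Sims algorithm decides in polynomial time
whether given images of $1,\dots,k$ extend to an element of
$\Gamma$~\cite{Seress}.
\end{proof}

\section{Future Directions}

Two questions from~\cite{AGMMM} are untouched by our argument. The first is
whether $\MCSP$ can replace $\MKTP$. Our test still detects a gap of one bit
per sample, which is finer than the bounds on circuit size discussed there
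can resolve. The second is whether $\SZK\subseteq\ZPP^\MKTP$. Appending an
automorphism works because the fibers of $h\mapsto h(\omega)$ are cosets of
one subgroup. We know of no substitute for a general samplable distribution.

\end{document}
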